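# Elementary abelian groups of fixed rank are CI-groups for all large primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(p)$ be the largest $r$ such that $C_p^r$ is a DCI-group. The best known lower bound was $5$, the best known upper bounds were linear in $p$, and it was open whether $r(p)$ is bounded. We prove that $r(p)\to\infty$: for every $n$, the group $C_p^n$ is a DCI-group, and even a $\mathrm{CI}^{(2)}$-group, for all primes $p$ beyond an explicit bound. We also construct non-CI Cayley graphs in rank $(1+o(1))\log p/\log\log p$. Both results come from a connection with lifting configurations from $\mathbb F_p$ to $\mathbb Z_p$ or $\mathbb Z/p^2$. Finally, we complete Ryabov's classification of abelian $\mathrm{NCI}^{(2)}$-groups.

## 1. Introduction

A finite group $G$ is a *DCI-group* if, whenever two Cayley digraphs $\operatorname{Cay}(G,S)$ and $\operatorname{Cay}(G,S')$ are isomorphic, some automorphism of $G$ maps $S$ to $S'$. It is a *CI-group* if this holds for undirected Cayley graphs, and a $\mathrm{CI}^{(2)}$-*group* if it holds for arc-coloured Cayley digraphs. Thus $\mathrm{CI}^{(2)}\Rightarrow\mathrm{DCI}\Rightarrow\mathrm{CI}$.

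The problem of classifying these groups goes back to Babai and Frankl [4]. Elementary abelian groups are the central case: every DCI-group of odd order is a direct product of them [11]. The following was known.

* $C_p^n$ is a $\mathrm{CI}^{(2)}$-group for $n\le4$ (Hirasaka and Muzychuk [7]) and for $n=5$ (Feng and Kovács [6]). No elementary abelian group of rank at least $6$ was known to be a CI-group.
* $C_2^6$ is not a CI-group (Nowitz [10]), and neither is $C_3^8$ (Spiga [15] for digraphs, Morris [8] for graphs).
* For odd $p$, there are non-CI digraphs in rank $2p-1+\binom{2p-1}{p}$ (Muzychuk [9]), rank $4p-2$ (Spiga [14]) and rank $2p+3$ (Somlai [13]). Pálfy [11] reports an improvement to $2p+2$.

Let $r(p)$ be the largest $r$ for which $C_p^r$ is a DCI-group. Pálfy [11, Problem 1] asks for $r(p)$, and whether it is bounded or grows with $p$. He lists this among the three most important open problems in the classification. We show that it grows.

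**Theorem 1.** *Let $n\ge4$, let $p>2^{2^{2^{n^4}}}$ be a prime, and let $V$ be an $\mathbb F_p$-space of dimension at most $n$. Let $(S_i)$ and $(S_i')$ be families of subsets of $V$. Suppose that a permutation $f$ of $V$ satisfies*
$$f(x+S_i)=f(x)+S_i'\qquad\text{for all }x\in V\text{ and all }i.$$
*Then some $L\in \mathrm{GL}(V)$ satisfies $L(S_i)=S_i'$ for all $i$. In particular, $C_p^n$ is a $\mathrm{CI}^{(2)}$-group, a DCI-group and a CI-group.*

We also improve the upper bound exponentially.

**Theorem 2.** *Let $p\ge13$ be a prime and let $b$ be an integer with $2\le b<p$. If $n\ge 5b+2+\lfloor\log_bp\rfloor$, then $C_p^n$ is not a CI-group. In particular, this holds for $n\ge\lfloor\log_2p\rfloor+12$.*

Taking $b$ close to $\log p/(\log\log p)^2$, we obtain, as $p\to\infty$,
$$\big\lfloor(\log_2\log_2\log_2p)^{1/4}\big\rfloor\ \le\ r(p)\ \le\ (1+o(1))\frac{\log p}{\log\log p}.$$
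The same bounds hold for undirected graphs. The exact order of growth remains open.

Our last result concerns *normal* Cayley digraphs, those whose automorphism group lies in the holomorph $\operatorname{Hol}(G)$. Ryabov [12] calls $G$ an $\mathrm{NCI}^{(2)}$-*group* if, in every 2-closed subgroup of $\operatorname{Hol}(G)$ containing the translations, the translations form the only regular subgroup isomorphic to $G$. For abelian groups he reduced this property to Sylow subgroups and settled the $2$-groups. For odd $p$ he proved it for $C_{p^k}$, for $C_{p^k}\times C_p$, and for orders up to $p^5$.

**Theorem 3.** *Every abelian group of odd order is an $\mathrm{NCI}^{(2)}$-group. Consequently, an abelian group is an $\mathrm{NCI}^{(2)}$-group if and only if its Sylow $2$-subgroup is $C_4$ or $C_2^k$ with $0\le k\le5$.*

**Method.** The map $L$ in Theorem 1 is a "derivative of $f$ at $0$". The map $f$ itself can have very large degree, but Section 3 shows that it has bounded degree on the section of $V$ associated with any one orbit. Section 4 constructs a derivative that is linear in the direction and behaves correctly on any bounded number of these sections. This requires lifting a bounded configuration of vectors to $\mathbb Z_p$. Section 5 shows that a bounded number of sections suffices. Conversely, Section 6 turns a plane configuration of $m$ points that does not lift to $\mathbb Z/p^2$ into a non-CI graph on $C_p^m$. Section 7 proves Theorem 3.

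Besides textbook facts, Theorem 1 uses only the following classical bound of Hermann (see [1, Section 3]).

**Hermann's bound.** *Let $k$ be a field. The solution module of a system of at most $q$ homogeneous linear equations over $k[x_1,\dots,x_N]$, with coefficients of degree at most $d$, is generated by solutions of degree at most $(2qd)^{2^N}$.*

## 2. Preliminaries

Throughout, $\mathbb Z_p$ denotes the $p$-adic integers. In Sections 2–5, $n$ and $p$ are as in Theorem 1, and $U,U',V$ are $\mathbb F_p$-spaces of dimension at most $n$. Put
$$c=n^{n^2+n+1},\qquad D=2^{n^c}.$$
We use the following consequences of the hypothesis on $p$:
$$p>(2n)^{2^n},\qquad p>D^{2^{n+2}},\qquad p>2^{(4n^2)^{2^N}}\quad\text{for }N\le n^4/2. \tag{1}$$
For the second, note that $n+2+c\log_2n\le nc\le 2^{n^4}$.

Let $T_a$ be translation by $a$, and let $T(U)$ be the group of translations of $U$. For $Y\subseteq U$, let $\langle Y\rangle$ be its span and let $\operatorname{rad}Y=\{v:v+Y=Y\}$.

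The group algebra $\mathbb F_p[U]$ acts on functions from $U$ to any $\mathbb F_p$-space. Its augmentation ideal $I$ is generated by the operators
$$\Delta_a\varphi(x)=\varphi(x+a)-\varphi(x).$$
The *degree* of a function is the total degree of the reduced polynomial map representing it. We use the standard fact that $\deg\varphi<d$ if and only if $I^d\varphi=0$. The scalar functions of degree less than $d$ form a space of dimension at most $d^n$.

The first lemma is Schur's multiplier argument (compare [16, Theorem 23.9]).

**Lemma 2.1.** *If a permutation $h$ of $U$ satisfies $h(x+Y)=h(x)+Y'$ for all $x$, then $h(x+\lambda Y)=h(x)+\lambda Y'$ for all $x$ and all $\lambda\in\mathbb F_p^*$.*

*Proof.* The adjacency matrix of $\operatorname{Cay}(U,Y)$ is a sum of commuting permutation matrices. For a prime $q\ne p$, its $q$th power is therefore congruent modulo $q$ to the adjacency matrix of $\operatorname{Cay}(U,qY)$. The same holds for $Y'$, which proves the case $\lambda=q$. Every $\lambda$ is a product of such primes. ∎

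Let $T(U)\le Q\le\operatorname{Sym}(U)$, and let $Q_0$ be the stabilizer of $0$. An *orbit* will mean a $Q_0$-orbit, and a set $Y$ is *invariant* if it is a union of orbits. Equivalently, $g(x+Y)=g(x)+Y$ for all $g\in Q$ and $x\in U$. The next facts are familiar from the theory of Schur rings [7].

**Lemma 2.2.**

(a) *If $Y,Z$ are invariant and $\lambda\in\mathbb F_p^*$, then $\lambda Y$, $Y+Z$, $\langle Y\rangle$ and $\operatorname{rad}Y$ are invariant. The function $v\mapsto|Y\cap(v+Y)|$ is constant on orbits. If $Y$ is an orbit, so is $\lambda Y$.*

(b) *Let $h$ be a permutation with $h(0)=0$ and $h^{-1}T(U)h\le Q$. Then $h(x+Y)=h(x)+h(Y)$ for every invariant $Y$ and every $x$. In particular, $h$ maps invariant subspaces to subspaces.*

(c) *If $Q$ is a $p$-group, then $U$ has a basis $e_1,e_2,\dots$ such that the sets $U_i=\langle e_1,\dots,e_i\rangle$ and $e_i+U_{i-1}$ are invariant.*

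*Proof.* (a) By Lemma 2.1, multiplication by $\lambda$ permutes the invariant sets, and hence the orbits. The other claims follow from $g(v+Y)=g(v)+Y$ and $g(Y)=Y$ for $g\in Q_0$.

(b) The element $h^{-1}T_{h(x)}h$ of $Q$ maps $0$ to $x$, and so maps $Y$ to $x+Y$.

(c) If $U\neq0$, the $p$-group $Q_0$ fixes some $e_1\ne0$. Then $U_1$ is invariant, and we apply induction to the action on $U/U_1$. ∎

In the situation of (c), we have $g(x+v)\in g(x)+v+U_{i-1}$ for all $g\in Q$, $x\in U$ and $v\in U_i$.

**Lemma 2.3.** *Let $A=\mathbb F_p[U]$ and $\delta_a=\Delta_a$, or let $A$ be the symmetric algebra of $U$ and $\delta_a=a$. For $E\le U$, let $J_E$ be the ideal generated by the $\delta_a$ with $a\in E$. Suppose that, for every proper subspace $E$, an ideal $\mathfrak a$ contains a product of at most $k$ elements $\delta_a$ with $a\notin E$. Then $J_U^{k^n}\subseteq\mathfrak a$.*

*Proof.* In both cases $J_{E+\langle a\rangle}=J_E+(\delta_a)$. We show by induction on $e=\operatorname{codim}E$ that $J_U^{k^e}\subseteq\mathfrak a+J_E$. This is clear for $e=0$. For $e>0$, take a product $\prod_j\delta_{a_j}\in\mathfrak a$ as in the hypothesis. By induction, $J_U^{k^{e-1}}\subseteq\mathfrak a+J_E+(\delta_{a_j})$ for each $j$. Multiplying these inclusions proves the claim. Now take $E=0$. ∎

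## 3. Rigidity of a generating orbit

In this section $Q$ is a $p$-group with $T(U)\le Q\le\operatorname{Sym}(U)$, and $e_i,U_i$ are as in Lemma 2.2(c).

**Lemma 3.1.** *If an orbit $X$ is not contained in a subspace $E$, then $|X\cap E|<|X|/n$.*

*Proof.* Let $N$ be the union of the orbits contained in $E$. The set $N+N$ is invariant and contained in $E$, so $N$ is an invariant subspace. Let $\varepsilon_i$ be the maximum of $|X\cap E|/|X|$ over orbits $X\subseteq U_i$ not contained in $E$, or $0$ if there are none. Thus $\varepsilon_0=0$.

Consider such an orbit $X\subseteq U_i$ that meets $E$. It meets more than one coset of $N$. The $p$-group $Q_0$ permutes the cosets meeting $X$ transitively. So there are at least $p$ of them, and each contains equally many points of $X$.

Choose $a,a'\in X$ independently and uniformly. Then $\Pr(a-a'\in N)\le1/p$. Also $a-a'\in U_{i-1}$, and by Lemma 2.2(a) the probability that $a-a'=v$ depends only on the orbit of $v$. Hence
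$$\Pr(a\in E)^2\le\Pr(a-a'\in E)\le\frac1p+\varepsilon_{i-1}.$$
Thus $\varepsilon_i^2\le 1/p+\varepsilon_{i-1}$, and induction gives $\varepsilon_i\le2p^{-2^{-i}}$. By (1), this is less than $1/n$ for $i\le n$. ∎

For the rest of the section, assume that **$X$ is an orbit with $\langle X\rangle=U$ and $\operatorname{rad}X=0$.**

**Lemma 3.2.** *Let $E$ be a proper subspace of $U$. If $a+\langle v\rangle\subseteq X$ for all $a\in X\setminus E$, then $v=0$.*

*Proof.* Let $d(w)$ be the proportion of $a\in X$ with $a+w\notin X$. Then $d(w+w')\le d(w)+d(w')$, and $d$ is constant on orbits. Lemma 3.1 gives $d(\lambda v)<1/n$ for every scalar $\lambda$.

Let $Y$ be the orbit of $v$. By Lemma 2.2(a), $d<1/n$ on every $\lambda Y$. Each element of $\langle Y\rangle$ is a sum of at most $n$ multiples of elements of $Y$, so $d<1$ on $\langle Y\rangle$.

If $v\ne0$, the $p$-group $Q_0$ fixes a nonzero point $z$ of the invariant subspace $\langle Y\rangle$. The set $z+X$ is invariant and meets $X$, so it equals $X$. This contradicts $\operatorname{rad}X=0$. ∎

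**Proposition 3.3.** $|Q|\le p^c$.

*Proof.* Let $K_i$ be the kernel of the action of $Q$ on $U/U_i$, and let $B_i$ be the centralizer of $T(U_i)$ in $K_i$. For $g\in Q$ and $v\in U_i$ we have $gT_vg^{-1}\in T_vK_{i-1}$. Letting $K_i$ act by conjugation on the tuple $(T_{e_1},\dots,T_{e_i})$, we get
$$|K_i|\le|B_i|\,|K_{i-1}|^{n}. \tag{2}$$

Every $g\in B_i$ has the form $g(x)=x+\beta(x)$, where $\beta:U\to U_i$ is constant on cosets of $U_i$. For $a\in X$, put $X_a=X\cap(a+U_i)$ and $W_a=\operatorname{rad}X_a$. If $y\in X_a$ and $x\in U$, then
$$y+\Delta_a\beta(x)=g(x+y)-g(x)\in X_a.$$
So $\Delta_a\beta$ takes its values in $W_a$.

Let $E$ be a proper subspace. Lemma 3.2 gives $\bigcap_{a\in X\setminus E}W_a=0$. Hence there are $a_1,\dots,a_k\in X\setminus E$, with $1\le k\le n$, such that $\bigcap_jW_{a_j}=0$. The difference operators commute, so $\Delta_{a_1}\cdots\Delta_{a_k}\beta$ takes its values in every $W_{a_j}$. It is therefore zero.

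Lemma 2.3, applied to the annihilator of $\beta$, gives $\deg\beta<n^n$. Thus $\log_p|B_i|\le n\cdot(n^n)^n$. Since $K_0=1$, inequality (2) yields
$$\log_p|Q|\le n^{n^2+1}(1+n+\dots+n^{n-1})\le c.\qquad∎$$

**Corollary 3.4.** *If $h:U\to U'$ is a bijection with $h^{-1}T(U')h\le Q$, then $\deg h<D$.*

*Proof.* By Proposition 3.3 there is a chain
$$h^{-1}T(U')h=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_c=Q,$$
with repetitions allowed. Put $D_j=2^{n^j}$. Let $\mathcal F_j$ be the space of functions $U\to\mathbb F_p$ killed by the $D_j$th power of the augmentation ideal of $\mathbb F_p[H_j]$. The coordinates of $h$ lie in $\mathcal F_0$.

Since $H_0\le H_j$, every $\varphi\in\mathcal F_j$ has $\deg(\varphi\circ h^{-1})<D_j$. Hence $\dim\mathcal F_j\le D_j^n=D_{j+1}$. The $p$-group $H_{j+1}$ normalizes $H_j$, so it acts on $\mathcal F_j$, and this action is unitriangular in some basis. Therefore $\mathcal F_j\subseteq\mathcal F_{j+1}$.

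The coordinates of $h$ thus lie in $\mathcal F_c$. Since $T(U)\le Q$, they have degree less than $D_c=D$. ∎

## 4. A simultaneous logarithm

In characteristic zero, $\log(1+\Delta_a)$ is the derivative in direction $a$, and it is linear in $a$. We need a substitute in characteristic $p$. Put
$$\ell(t)=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}\,t^j.$$

**Proposition 4.1.** *Let $a_1,\dots,a_m\in V$ be nonzero, with $m\le n^3/2$. There is a linear map $s:V\to\mathbb F_p[V]$ such that*
$$s(a_k)\equiv\ell(\Delta_{a_k})\pmod{\Delta_{a_k}^D\,\mathbb F_p[V]}\qquad(1\le k\le m).$$

### 4.1. Lifting

Say that an integer polynomial has *size at most $d$* if its degree is at most $d$ and its norm, the sum of the absolute values of its coefficients, is at most $2^d$. The qualitative form of the next lemma is well known (see [2]). We include a proof to get a bound.

**Lemma 4.2.** *Let $d\ge1$ and $p>2^{(4d)^{2^N}}$. Every $a\in\mathbb F_p^N$ has a lift $\alpha\in\mathbb Z_p^N$ such that every integer polynomial of size at most $d$ vanishing at $a$ also vanishes at $\alpha$.*

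*Proof.* For $N=0$ this holds because $p>2^d$. For $N>0$, write $a=(a',a_N)$. By induction, with $4d^2$ in place of $d$, choose a lift $\alpha'$ of $a'$. If $F(x',y)$ has size at most $2d$, then $F(\alpha',y)$ and $F(a',y)$ have the same vanishing coefficients. So $F(\alpha',y)$ is either zero or has a unit as its leading coefficient.

Let $\mathcal E$ be the set of polynomials $F$ of size at most $d$ with $F(a)=0$ and $F(a',y)\ne0$. It suffices to find a lift $\alpha_N$ of $a_N$ with $F(\alpha',\alpha_N)=0$ for all $F\in\mathcal E$. We may assume that $\mathcal E$ contains some $F_0$.

Let $e\le d<p$ be the multiplicity of the root $a_N$ of $F_0(a',y)$, and put $G=\partial_y^{e-1}F_0/(e-1)!$. This is an integer polynomial of degree at most $d$ and norm at most $4^d$. Moreover, $a_N$ is a simple root of $G(a',y)$. By Hensel's lemma, it lifts to a unique root $\alpha_N$ of $G(\alpha',y)$.

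Let $F\in\mathcal E$. Each minor of the Sylvester matrix of $F(\alpha',y)$ and $G(\alpha',y)$ is the value at $\alpha'$ of an integer polynomial of degree at most $2d^2$ and norm at most $(4^d)^{2d}$. By the choice of $\alpha'$, reduction modulo $p$ preserves the rank of this matrix.

Let $H$ be the monic gcd of the two polynomials over $\mathbb Q_p$. It lies in $\mathbb Z_p[y]$, because their leading coefficients are units. The equality of ranks shows that $H$ reduces to the gcd of $F(a',y)$ and $G(a',y)$. This gcd has $a_N$ as a simple root, which lifts to a root of $H$. That root is a root of $G(\alpha',y)$, so it equals $\alpha_N$. Hence $F(\alpha',\alpha_N)=0$. ∎

Let $M$ be a free $\mathbb Z_p$-module of finite rank, and put $\overline M=M/pM$. Call a family $(\alpha_k)$ in $M$ *rank-preserving* if every subfamily has the same rank over $\mathbb Q_p$ as its reduction has over $\mathbb F_p$.

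In that case, **the $\mathbb Z_p$-span of any subfamily is a direct summand of $M$**. Indeed, choose members whose reductions form a basis of the span of the reduced subfamily. They generate a direct summand. The other members lie in its $\mathbb Q_p$-span and in $M$, so they lie in the summand.

### 4.2. Construction of the logarithm

Let $O=O(M)=\varprojlim\mathbb F_p[M/p^jM]$, with maximal ideal $\mathfrak m$. For $\alpha\in M$, write $\tau_\alpha=[\alpha]-1$. If $\beta_1,\dots,\beta_\nu$ is a basis of $M$ and $t_i=\tau_{\beta_i}$, then
$$O=\mathbb F_p[[t_1,\dots,t_\nu]],\qquad 1+\tau_{\sum x_i\beta_i}=\prod_i(1+t_i)^{x_i}.$$
The map $\alpha\mapsto\tau_\alpha$ identifies $\overline M$ with $\mathfrak m/\mathfrak m^2$. So the graded ring $A=\bigoplus_jA_j$, where $A_j=\mathfrak m^j/\mathfrak m^{j+1}$, is the symmetric algebra of $\overline M$.

**Lemma 4.3.** *Let $\operatorname{rank}M\le n$ and $m\le n^3/2$. Let $\alpha_1,\dots,\alpha_m$ be a rank-preserving family with nonzero reductions $a_k$, and put $\tau_k=\tau_{\alpha_k}$. There is a linear map $s:\overline M\to\mathfrak m$, inducing the identification $\overline M=\mathfrak m/\mathfrak m^2$, such that*
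$$s(a_k)\equiv\ell(\tau_k)\pmod{\tau_k^DO}\qquad(1\le k\le m).$$

*Proof.* We use induction on the rank of $M$; rank zero is trivial. Call $K\subseteq\{1,\dots,m\}$ *small* if the $a_k$ with $k\in K$ do not span $\overline M$.

For small $K$, the $\alpha_k$ with $k\in K$ span a proper direct summand $M'$. Apply induction in $O(M')\subseteq O$. Extend the resulting map by $\overline\beta\mapsto\tau_\beta$, where $\beta$ runs through a basis of a complement of $M'$. This gives a map $s_K$ that has the required properties for the indices in $K$. We may therefore assume that $\{1,\dots,m\}$ is not small.

For any $K$, define submodules
$$B_K=\big\{(\sigma(a_k)+\tau_k^Du_k)_{k\in K}:\ \sigma\in\operatorname{Hom}(\overline M,O),\ u_k\in O\big\}\subseteq O^K,$$
$$B_K^0=\big\{(\sigma(a_k)+a_k^Du_k)_{k\in K}:\ \sigma\in\operatorname{Hom}(\overline M,A),\ u_k\in A\big\}\subseteq A^K.$$
The module $B_K^0$ is graded. Put $B^0=B^0_{\{1,\dots,m\}}$ and
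$$Z=\{z\in A^m:\ z|_K\in B_K^0\text{ for all small }K\}.$$
This is a graded module containing $B^0$.

*Claim 1. If $K$ is small and $w\in B_K$ has all its entries in $\mathfrak m^j$, then the image of $w$ in $A_j^K$ belongs to $B_K^0$.*

The map $s_K$ extends to an isomorphism from the completion $\widehat A$ onto $O$, which is the identity on associated graded rings. For $k\in K$, it sends $a_k$ to a unit multiple of $\tau_k$, since $D\ge2$. So it identifies $\widehat A\,B_K^0$ with $B_K$. Every homogeneous component of an element of $\widehat A\,B_K^0$ lies in $B_K^0$. This proves Claim 1.

*Claim 2. Every homogeneous element of $Z$ of degree at least $p$ lies in $B^0$.*

Introduce unknowns for the coefficients expressing each $z|_K$ as an element of $B_K^0$. This exhibits $Z$ as a coordinate projection of the solution module of at most $m2^m$ homogeneous linear equations over $A$, with coefficients of degree at most $D$. By Hermann's bound, $Z$ is generated in degrees at most $(m2^{m+1}D)^{2^n}$.

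Let $E$ be a proper subspace of $\overline M$. The set $K=\{k:a_k\in E\}$ is small. Modulo $B^0$, every $z\in Z$ is therefore congruent to a vector whose entries in $K$ vanish. Hence $\prod_{k\notin K}a_k^D$ annihilates $Z/B^0$. By Lemma 2.3, all forms of degree at least $(mD)^n$ annihilate $Z/B^0$.

Thus $Z/B^0$ vanishes in all degrees at least
$$(m2^{m+1}D)^{2^n}+(mD)^n.$$
Since $m2^{m+1}\le D$, this number is at most $D^{2^{n+2}}<p$. This proves Claim 2.

We now construct $s$ by successive approximation. Start with $s(\overline\beta_i)=\ell(t_i)$ and $u_k=0$, and consider the error
$$\rho=\big(\ell(\tau_k)-s(a_k)-\tau_k^Du_k\big)_{k=1}^m.$$
The identity $\log\prod_i(1+t_i)^{x_i}=\sum_i x_i\log(1+t_i)$ holds over $\mathbb Q_p$. Its terms of degree less than $p$ can be reduced modulo $p$. So the initial error has its entries in $\mathfrak m^p$.

Suppose that, at some stage, the entries of $\rho$ lie in $\mathfrak m^j$ with $j\ge p$. For small $K$, the existence of $s_K$ shows that $(\ell(\tau_k))_{k\in K}\in B_K$, and hence $\rho|_K\in B_K$. By Claim 1, the image of $\rho$ in $A_j^m$ lies in $Z$. By Claim 2, it lies in $B^0$.

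We can therefore change $s$ by a linear map into $\mathfrak m^j$, and each $u_k$ by an element of $\mathfrak m^{j-D}$, so that the new error has its entries in $\mathfrak m^{j+1}$. These corrections converge and do not change $s$ modulo $\mathfrak m^2$. In the limit, the error is zero. ∎

*Proof of Proposition 4.1.* Write $V=\overline M$. Apply Lemma 4.2, with $d=n^2$, to the $N\le n^4/2$ coordinates of $a_1,\dots,a_m$. This is allowed by (1). All minors of the coordinate matrix are polynomials of size at most $n^2$, so the lifted family is rank-preserving. Apply Lemma 4.3, followed by the quotient map $O(M)\to\mathbb F_p[V]$, which sends $\tau_k$ to $\Delta_{a_k}$. ∎

## 5. Proof of Theorem 1

Let $\Gamma,\Gamma'$ be the coloured Cayley digraphs defined by $(S_i)$ and $(S_i')$, and put $T=T(V)$.

**Step 1: reduction to a $p$-group.** This step is standard [3, 7]. Both $T$ and $f^{-1}Tf$ lie in $\operatorname{Aut}\Gamma$. By Sylow's theorem, after composing $f$ with an automorphism of $\Gamma$, we may assume that they generate a $p$-group. After composing with a translation of $\Gamma'$, we may also assume that $f(0)=0$.

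Apply Lemma 2.2(c) to this $p$-group, obtaining a basis $(e_i)$ and a flag $(V_i)$. By Lemma 2.2(b), the sets $f(V_i)$ form a flag of subspaces, the vectors $f(e_i)$ form a basis adapted to it, and
$$f(x+e_i+V_{i-1})=f(x)+f(e_i)+f(V_{i-1}).$$
Compose $f$ with the linear map $f(e_i)\mapsto e_i$, and apply the same map to $\Gamma'$. We now have
$$f(x+e_i+V_{i-1})=f(x)+e_i+V_{i-1}. \tag{3}$$

Add the sets $e_i+V_{i-1}$ to both families as new colours, and let $P$ be the automorphism group of the enlarged $\Gamma$. In coordinates, each $g\in P$ has the form $g(x)_i=x_i+\gamma_i(x_{i+1},x_{i+2},\dots)$. All maps of this form make up a $p$-group, so $P$ is a $p$-group. Every isomorphism $f$ between the enlarged structures satisfies (3) and $f^{-1}Tf\le P$.

**Step 2: making $f$ commute with scalars.** Let $\Lambda\cong\mathbb F_p^*$ be the group of scalar maps. By Lemma 2.1, $\Lambda$ normalizes $P_0$, and each $\lambda^{-1}f\lambda$ is an isomorphism $\Gamma\to\Gamma'$ fixing $0$. It follows that $f^{-1}\lambda f\in P_0\lambda$ for all $\lambda\in\Lambda$.

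Thus $\Lambda$ and $f^{-1}\Lambda f$ are complements to $P_0$ in $P_0\Lambda$. By the Schur–Zassenhaus theorem, there is $u\in P_0$ with $(fu)^{-1}\Lambda(fu)=\Lambda$. Then
$$(fu)^{-1}\lambda(fu)\in\Lambda\cap P_0\lambda=\{\lambda\}.$$
Replacing $f$ by $fu$, we may assume that
$$f(\lambda x)=\lambda f(x)\qquad(\lambda\in\mathbb F_p,\ x\in V). \tag{4}$$

**Step 3: one orbit.** Let $X$ be an orbit of $P_0$, and put $F=\langle X\rangle$ and $R=\operatorname{rad}X$. By Lemma 2.2, $F'=f(F)$ and $R'=f(R)$ are subspaces. Moreover, $f$ maps cosets of $F$ and $R$ onto cosets of $F'$ and $R'$, respectively. In particular, $f(X)+R'=f(X)$.

The setwise stabilizer $T(F)P_0$ of $F$ in $P$ induces a $p$-group $Q$ on $F/R$ that contains the translations. The set $X/R$ is an orbit of $Q_0$, spans $F/R$, and has trivial radical.

For each $x\in V$, the map $y\mapsto f(x+y)-f(x)$ induces a bijection $f_x:F/R\to F'/R'$. For $v\in F'$, the permutation $f_x^{-1}T_vf_x$ is induced by $T_{-x}f^{-1}T_vfT_x\in P$, so it belongs to $Q$. Corollary 3.4 gives $\deg f_x<D$. Consequently,
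$$\Delta_a^Df(x)\in R'\qquad\text{for all }a\in F,\ x\in V. \tag{5}$$

By (4), the homogeneous components of $f_0$ have degrees congruent to $1$ modulo $p-1$. Since $\deg f_0<D<p$, the map $f_0$ is linear. Hence
$$F\to V/R',\quad y\mapsto f(y)+R'\quad\text{is linear.} \tag{6}$$

**Step 4: a bounded number of orbits.** Let $\mathcal U\le\mathrm{GL}(V)$ be the group of linear maps $L$ with $Le_i\in e_i+V_{i-1}$ for all $i$. For an orbit $X$, put
$$\mathcal C_X=\{L\in\mathcal U:\ L(X)=f(X)\}.$$
We claim that any $\binom n2+1$ or fewer of these sets have a common element.

List the $e_i$ together with a basis of $\langle X\rangle$ for each chosen orbit $X$. The list has at most $n\big(\binom n2+2\big)\le n^3/2$ members. Let $s$ be the map given by Proposition 4.1 for this list, and define a linear map $L:V\to V$ by
$$L(a)=\big(s(a)f\big)(0).$$

By (4), $\Delta_a^jf(0)=0$ for $j\ge2$. Hence $(\ell(\Delta_a)f)(0)=f(a)$. It follows that, if $a$ is on the list and $\Delta_a^Df$ takes all its values in a subspace $W$, then
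$$L(a)\equiv f(a)\pmod W. \tag{7}$$

By (3), we can apply (7) with $a=e_i$ and $W=V_{i-1}$. This shows that $L\in\mathcal U$.

Now let $X$ be a chosen orbit, with $F$ and $R'$ as in Step 3. By (5) and (7), $L\equiv f\pmod{R'}$ on a basis of $F$. By (6), this holds on all of $F$. Thus $L(X)\subseteq f(X)+R'=f(X)$. Equality follows because $L$ is injective. This proves the claim.

**Step 5: all orbits.** Every nonempty intersection of sets $\mathcal C_X$ is a coset of a subgroup of the $p$-group $\mathcal U$, and $|\mathcal U|\le p^{\binom n2}$.

Suppose that the intersection of all the $\mathcal C_X$ is empty. Starting from $\mathcal U$, intersect successively with sets $\mathcal C_X$, making the intersection strictly smaller each time. While it stays nonempty, its size drops by a factor of at least $p$ at each step. So it becomes empty within $\binom n2+1$ steps, contradicting Step 4.

Hence some $L\in\mathcal U$ satisfies $L(X)=f(X)$ for all orbits $X$. Each $S_i$ is a union of orbits, so $L(S_i)=f(S_i)=S_i'$. ∎

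## 6. Non-CI graphs of logarithmic rank

In this section $p\ge13$ is any prime.

A *configuration* is a set of $m\ge6$ points of the projective plane over $\mathbb F_p$ that contains the standard frame $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$. Represent its points by vectors $a_1,\dots,a_m$, the first four being the frame vectors. Represent the lines through at least two of its points by linear forms $\xi_j$. The configuration *lifts* if there are lifts $\tilde a_k,\tilde\xi_j$ over $\mathbb Z/p^2$ such that $\tilde\xi_j(\tilde a_k)=0$ whenever $\xi_j(a_k)=0$.

As in [9, 13, 14], our isomorphism will translate the cosets of a subspace by varying amounts. Here the amounts come from the obstruction to lifting.

**Proposition 6.1.** *If some configuration of $m$ points does not lift, then $C_p^n$ is not a CI-group for any $n\ge m$.*

*Proof.* **The obstruction.** Choose arbitrary lifts $\tilde a_k,\tilde\xi_j$. For each incident pair $(j,k)$, write $\tilde\xi_j(\tilde a_k)=p\,b_{jk}$ with $b_{jk}\in\mathbb F_p$. Since the configuration does not lift, the linear system
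$$b_{jk}+\xi_j(u_k)+\eta_j(a_k)=0\qquad((j,k)\text{ incident})$$
has no solution in vectors $u_k$ and linear forms $\eta_j$. By duality, there are $c_{jk}\in\mathbb F_p$, indexed by the incident pairs, such that
$$\sum_jc_{jk}\xi_j=0\ \text{ for all }k,\qquad \sum_kc_{jk}a_k=0\ \text{ for all }j,\qquad \kappa:=\sum_{j,k}c_{jk}b_{jk}\ne0. \tag{8}$$
After scaling the $c_{jk}$, we may also assume that $\kappa\ne6-2m$. Put $\kappa_k=\sum_jc_{jk}b_{jk}$.

Let $h:\mathbb Z/p^2\to\mathbb F_p$ give the second base-$p$ digit, so that $h(y+pz)=h(y)+z$. For $x\in\mathbb F_p^3$ with lift $\tilde x$, put
$$\varphi_k(x)=\sum_jc_{jk}\,h\big(\tilde\xi_j(\tilde x)\big).$$
By the first identity in (8), this does not depend on the lift. The second identity and the definition of $b_{jk}$ give
$$\sum_k\varphi_k(x)a_k=0,\qquad \varphi_k(x+a_k)-\varphi_k(x)=\kappa_k. \tag{9}$$

**The graphs.** Let $V=\mathbb F_p^m$, with standard basis $(e_k)$. Define a linear map $\pi:V\to\mathbb F_p^3$ by $\pi(e_k)=a_k$, and put $W=\ker\pi$. By (9), $\varphi=(\varphi_1,\dots,\varphi_m)$ takes its values in $W$. So
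$$f(v)=v+\varphi(\pi v)$$
is a permutation of $V$.

Let $w_1,\dots,w_d$ be a basis of $W$, where $d=m-3\ge3$, and put
$$Z=\bigcup_i\langle w_i\rangle\ \cup\ \{\pm(w_i+w_{i+1}):1\le i<d\}\ \cup\ \{\pm2(w_1+w_2)\}.$$
Then $|Z|=d(p+1)+1<2|W|/p$.

The stabilizer of $Z$ in $\mathrm{GL}(W)$ is $\{\pm1\}$. Indeed, an element of the stabilizer permutes the $\langle w_i\rangle$, since these are the only one-dimensional subspaces in $Z$. The permutation preserves the path $1,2,\dots,d$ and its edge $\{1,2\}$, so it is trivial. The sums $w_i+w_{i+1}$ then force the map to be a scalar, and $\pm(w_2+w_3)$ forces the scalar to be $\pm1$.

Put $\Lambda_k=\{\pm1,\dots,\pm(k+1)\}$ for $k\le4$, and $\Lambda_k=\{\pm1\}$ for $k>4$. Define
$$X_k=\{v:\pi v=a_k,\ v_k=1\},\qquad X_k'=\{v:\pi v=a_k,\ v_k=1+\kappa_k\},$$
$$S=(W\setminus Z)\cup\bigcup_k\Lambda_kX_k,\qquad S'=(W\setminus Z)\cup\bigcup_k\Lambda_kX_k'.$$
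Both $S$ and $S'$ are closed under negation and omit $0$.

For $u,v\in V$, the vector $u'=f(v+u)-f(v)$ satisfies $\pi u'=\pi u$. If $u\in W$, then $u'=u$. If $\pi u=\lambda a_k$, then $u_k'=u_k+\lambda\kappa_k$ by (9). Hence $u\in S$ if and only if $u'\in S'$. Thus $f$ is an isomorphism from $\operatorname{Cay}(V,S)$ to $\operatorname{Cay}(V,S')$.

**There is no linear isomorphism.** Suppose that $L\in\mathrm{GL}(V)$ maps $S$ to $S'$. Since $|\Lambda_k|\le10\le p-3$, each one-dimensional subspace of $\mathbb F_p^3$ has at least two nonzero vectors outside $\pi(S')$. So any subspace of $V$ not contained in $W$ has a proportion at least $2/p$ of its points outside $S'$. But $L(W)$ has only $|Z|<2|W|/p$ points outside $S'$. Therefore $L(W)=W$ and $L(Z)=Z$. Replacing $L$ by $-L$ if necessary, we may assume that $L|_W=1$.

The map induced by $L$ on $V/W=\mathbb F_p^3$ permutes the sets $\Lambda_ka_k$. Their sizes show that it fixes each of the four projective frame points, so it is a scalar $\mu$. Since $\Lambda_5=\{\pm1\}$, we have $\mu=\pm1$.

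Now $e_k\in S$ and $\pi(Le_k)=\mu a_k$, so $Le_k\in\mu X_k'$. The $k$th diagonal entry of $L$ is therefore $\mu(1+\kappa_k)$. Computing the trace in two ways gives
$$\mu(m+\kappa)=\operatorname{tr}L=(m-3)+3\mu.$$
If $\mu=1$, then $\kappa=0$. If $\mu=-1$, then $\kappa=6-2m$. Both were excluded.

For $n>m$, regard $S$ and $S'$ as subsets of $\mathbb F_p^n\supseteq V$. The Cayley graphs are disjoint unions of copies of the previous ones, so they are still isomorphic. Since $S$ spans $V$, a linear automorphism taking $S$ to $S'$ would restrict to one of $V$. ∎

It remains to find a small configuration that does not lift. We encode the base-$b$ expansion of $p$ by von Staudt's method. Configurations of logarithmic size that force a given characteristic go back to Brylawski [5].

*Proof of Theorem 2.* For integers $t$, define the integer vectors
$$Y=(0,1,0),\qquad A_t=(0,t,1),\qquad B_t=(1,t,1),\qquad C_t=(1,t,0),$$
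$$G_t=(-b,t,1),\qquad H_t=(1,t,-b).$$
Let $k=\lfloor\log_bp\rfloor\ge1$, and let $d_0,\dots,d_k$ be the base-$b$ digits of $p$, most significant first. Put $s_0=d_0$ and $s_i=bs_{i-1}+d_i$, so that $s_k=p$.

Take the projective points over $\mathbb F_p$ represented by
$$Y;\qquad A_t,C_t\ \ (0\le t\le b);\qquad B_t\ \ (1\le t\le b);\qquad G_t,H_t\ \ (0\le t<b),$$
and by the alternating sequence $A_{s_0},C_{s_1},A_{s_2},\dots$, which ends with $A_p$ or $C_p$. The first and last points of this sequence are among the $5b+3$ already listed. So the configuration has at most $5b+2+k$ points. It contains the frame $C_0,Y,A_0,B_1$ and the two further points $A_1,C_1$.

Suppose that it lifts. Call one of the listed integer vectors *exact* if the lift of its point is a unit multiple of that vector modulo $p^2$. After a change of coordinates congruent to the identity modulo $p$, the four frame vectors are exact.

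We use the following rule. Let $(u,u')$ and $(w,w')$ be pairs of exact vectors whose reductions span two distinct planes in $\mathbb F_p^3$. If a listed vector $v$ is an integer combination of each pair, then $v$ is exact. Indeed, the two lifted linear forms vanish both on $v$ and on the lift of its point. They are independent modulo $p$, so their common kernel is free of rank one over $\mathbb Z/p^2$.

The rule applies to each of the following identities:
$$\begin{aligned}
A_t&=B_t-C_0=A_0+tY, & C_t&=B_t-A_0=C_0+tY,\\
B_{t+1}&=A_t+C_1=B_1+tY, &&\\
G_0&=A_b-bC_1=A_0-bC_0, & H_0&=C_b-bA_1=C_0-bA_0,\\
G_t&=A_t-bC_0=G_0+tY, & H_t&=C_t-bA_0=H_0+tY,\\
A_{bs+t}&=G_t+bC_s=A_0+(bs+t)Y,\qquad & C_{bs+t}&=H_t+bA_s=C_0+(bs+t)Y.
\end{aligned}$$
The first two rows show, by induction, that $A_t,B_t,C_t$ are exact for $1\le t\le b$. The next two rows show that the listed $G_t$ and $H_t$ are exact. The last row shows that every member of the alternating sequence is exact.

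So $A_p$ and $A_0$ are both exact, or $C_p$ and $C_0$ are both exact. In either case, the two vectors represent the same point over $\mathbb F_p$ but are not proportional modulo $p^2$. This is a contradiction. The configuration does not lift, and Proposition 6.1 applies. ∎

## 7. Proof of Theorem 3

Let $G$ be an abelian group of odd order, written additively, with translation group $T$. Let $T\le K\le\operatorname{Hol}(G)$, where $K$ is 2-closed. This means that $K$ contains every permutation preserving each $K$-orbit on ordered pairs. We show that $T$ is the only abelian regular subgroup of $K$.

Let $R$ be such a subgroup. For $x\in G$, define a permutation $\sigma_x^R$ by
$$\sigma_x^R(r(x))=r^{-1}(x)\qquad(r\in R).$$
Its square is the identity, and its only fixed point is $x$ because $|R|$ is odd. If $u=r(x)$ and $v=r'(x)$, then $rr'$ maps $(\sigma_x^R(u),\sigma_x^R(v))$ to $(v,u)$. So $\sigma_x^R$ maps every $K$-orbit on pairs to its transpose.

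The same holds for $\sigma_x^T:y\mapsto2x-y$. Hence $\sigma_x^T\sigma_x^R\in K$, and so $\sigma_x^R\in\operatorname{Hol}(G)$. Write $\sigma_x^R(x+y)=x+\theta(y)$ with $\theta\in\operatorname{Aut}(G)$. Then $\theta^2=1$, and $\theta$ fixes only $0$. Since $\theta$ fixes every element $y+\theta(y)$, we get $\theta=-1$. Thus $\sigma_x^R=\sigma_x^T$ for all $x$.

For $r\in R$, it follows that
$$r^2=\sigma_{r(0)}^R\,\sigma_0^R=\sigma_{r(0)}^T\,\sigma_0^T\in T.$$
As $|R|$ is odd, $R=T$. This proves the first assertion.

By [12, Theorems 1.1 and 1.2], an abelian group is an $\mathrm{NCI}^{(2)}$-group if and only if all its Sylow subgroups are, and the abelian $2$-groups with this property are $C_4$ and $C_2^k$ with $k\le5$. The second assertion follows. ∎
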